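\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\Ch}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\D}{\mathcal D_{\otimes}}
\newcommand{\Dcat}{\mathcal D_{\mathrm{cat}}}
\newcommand{\Db}{\mathcal D^{b}_{\otimes}}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qco}{\mathfrak{Qcoh}}
\newcommand{\sHom}{\mathscr H\!om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
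\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp_{\otimes}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Fibrant and compact objects in the pure derived category]{Fibrant and compact objects in the pure derived category of a scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada, Gillespie and Odaba\c{s}{\i} obtained the $\otimes$-pure derived category of a closed symmetric monoidal Grothendieck category from an injective model structure. In the locally finitely presented case we characterize, in terms of the trivial objects and of the fibrant objects, when all finitely presented objects are compact. As an application, the pure derived category of a quasi-separated scheme is compactly generated if and only if every quasi-compact open subset has quasi-compact closure. In that case we find the compact objects and show that all complexes of pure-injectives are fibrant. The last assertion fails on an integral separated scheme.
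\end{abstract}

\maketitle

\section{Introduction}

A short exact sequence in a closed symmetric monoidal Grothendieck category $\C$ is \emph{$\otimes$-pure} if it stays exact after tensoring with any object. The main theorem of Estrada, Gillespie and Odaba\c{s}{\i} \cite[Theorem A]{EGO} provides an injective model structure on the category $\Ch(\C)$ of unbounded complexes whose homotopy category is the derived category $\D(\C)$ of this exact structure. For a quasi-separated scheme $X$ and $\C=\Qco(X)$, the $\otimes$-pure sequences are the stalkwise pure ones, and one obtains the \emph{geometric pure derived category} $\D(X)$. Two questions are left by this construction. The fibrant objects are complexes of $\otimes$-pure injectives satisfying an orthogonality condition, and one would like to know whether that condition is automatic. One would also like to know whether $\D(X)$ is compactly generated.

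Both questions have positive answers for affine schemes, by work of \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St} and Krause \cite{Kr} respectively. Hosseini \cite{Ho} proved that every complex of $\otimes$-pure injectives is fibrant when $X$ is quasi-compact and quasi-separated; see \cite{EGO2} for related results in the semi-separated case. To our knowledge, the first question was open without quasi-compactness, and the second had not been settled for non-affine schemes. In this paper we answer the second question for every quasi-separated scheme. We also extend Hosseini's theorem, and we show that it does not hold for all quasi-separated schemes.

We begin in the abstract setting. Call a complex \emph{finite} if it is bounded and its terms are finitely presented objects. Let $\Db(\fp\C)$ be the bounded derived category of the finitely presented objects, with their $\otimes$-pure exact structure.

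\medskip\noindent
{\bf Theorem A:} Let $\C$ be a closed symmetric monoidal Grothendieck category which is locally finitely presented. For the $\otimes$-pure injective model structure on $\Ch(\C)$ the following are equivalent.
\begin{enumerate}
\item Every finitely presented object of $\C$ is compact in $\D(\C)$.
\item Every trivial complex is a direct limit of finite trivial complexes.
\item Every complex of $\otimes$-pure injectives is fibrant, and every $\otimes$-pure short exact sequence is a direct limit of $\otimes$-pure short exact sequences of finitely presented objects.
\end{enumerate}
When these hold, $\D(\C)$ is equivalent to the homotopy category of $\otimes$-pure injectives, it is compactly generated, and its subcategory of compact objects is equivalent to $\Db(\fp\C)$.

\medskip
The second half of (3) says that the exact structure is locally coherent in the sense of Positselski \cite{Po}. The conclusion is modelled on the theorems of Krause \cite{Kr05} and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St} on the homotopy category of injectives of a locally noetherian or locally coherent abelian category.

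Following Huber \cite[Definition 5.1.2]{Hu}, a quasi-separated scheme is \emph{taut} if the closure of every quasi-compact open subset is quasi-compact. Quasi-compact quasi-separated schemes are taut. So are locally noetherian schemes with quasi-compact irreducible components, such as an infinite chain of projective lines. This topological condition is exactly what compact generation requires.

\medskip\noindent
{\bf Theorem B:} For a quasi-separated scheme $X$ the following are equivalent.
\begin{enumerate}
\item $\D(X)$ is compactly generated.
\item $\Qco(X)$ is locally finitely presented.
\item $X$ is taut.
\end{enumerate}
When these hold, $\Qco(X)$ satisfies the conditions of Theorem A. So the fibrant objects are all the complexes of $\otimes$-pure injectives. The compact objects are, up to isomorphism, the bounded complexes of sheaves of finite presentation with quasi-compact support.

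\medskip
We also give a local description of the compact objects (Proposition~\ref{prop-local}) and identify pure Ext groups with \v{C}ech cohomology (Proposition~\ref{prop-cech}). No semi-separatedness is needed. Prest and Sl\'avik \cite{PrS} remark that it does not seem to be fully known when $\Qco(X)$ is locally finitely presented; the equivalence of (2) and (3) settles this for quasi-separated schemes.

Our last result shows that the orthogonality condition in the definition of the fibrant objects cannot be dropped in general.

\medskip\noindent
{\bf Theorem C:} Let $k$ be a field and let $X$ be the complement of the origin in $\Spec k[x_1,x_2,\dots]$. On the integral separated scheme $X$ there is a complex of flat $\otimes$-pure injective quasi-coherent sheaves which is locally contractible but not contractible. In particular, it is not fibrant.

\medskip
The same complex shows that the cotorsion periodicity theorem for quasi-compact semi-separated schemes \cite[Theorem 3.3]{CET}, \cite[Theorem 9.2]{PS} fails without quasi-compactness. We do not determine the exact class of schemes on which all complexes of $\otimes$-pure injectives are fibrant. By Theorems B and C and Proposition~\ref{prop-star}, it lies strictly between the taut schemes and the quasi-separated ones.

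\section{Purity and compactness}

This section fixes notation and states the known results that we use. Throughout, $\C$ is a closed symmetric monoidal Grothendieck category, and \emph{pure} and \emph{pure-injective} refer to $\otimes$-purity. Complexes are indexed cohomologically, and $\K=\K(\C)$ is their homotopy category.

\subsection{The pure-injective model structure}
A complex $E$ is \emph{$\otimes$-acyclic} if $E\otimes S$ is exact for all $S\in\C$. Equivalently, $E$ is spliced from pure short exact sequences. These are the trivial objects of the model structure, and they are closed under direct limits. A \emph{weak equivalence} is a chain map with $\otimes$-acyclic cone. A complex $I$ is \emph{fibrant} if its terms are pure-injective and $\Hom_\K(E,I)=0$ for all $\otimes$-acyclic $E$. As in any exact category, bounded below complexes of injective objects have this property.

\begin{theorem}\cite[Theorem A and Corollary 3.10]{EGO}\label{thm-EGO}
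Every complex $M$ admits a weak equivalence $M\to I$ with $I$ fibrant.
\end{theorem}

The category $\D=\D(\C)$ is the Verdier quotient of $\K$ by the $\otimes$-acyclic complexes, and $\Hom_{\D}(N,I)=\Hom_\K(N,I)$ for fibrant $I$. Coproducts in $\D$ are computed degreewise. For $A,N\in\C$ we put $\Ext^n_\otimes(N,A)=\Hom_{\D}(N,A[n])$. For $n=1$ this is the group of pure extensions.

\subsection{Purity in a locally finitely presented category}\label{subsec-lfp}
Suppose that $\C$ is locally finitely presented. The subcategory $\fp\C$ of finitely presented objects is closed under cokernels and extensions, so it inherits the pure exact structure. The cycles of a finite exact complex are cokernels of differentials, and so lie in $\fp\C$. Hence $\Db(\fp\C)$ is the quotient of the homotopy category of finite complexes by the finite $\otimes$-acyclic complexes.

The category $\Ch(\C)$ is locally finitely presented, and its finitely presented objects are the finite complexes. For finite $B$, the functor $\Hom_\K(B,-)$ preserves direct limits of complexes. The following criterion goes back to Lenzing.

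\begin{lemma}\cite[(4.1)]{CB}\label{lem-lenzing}
Let $\mathcal A$ be a class of finitely presented objects, closed under finite sums, in a locally finitely presented additive category. An object $E$ is a direct limit of objects of $\mathcal A$ if and only if every map from a finitely presented object to $E$ factors through an object of $\mathcal A$. In particular, the class of such $E$ is closed under direct limits.
\end{lemma}

A short exact sequence is \emph{categorically pure}, and a complex is \emph{categorically acyclic}, if $\Hom(F,-)$ takes it to an exact sequence for every $F\in\fp\C$. Categorically pure sequences are direct limits of split ones, so they are pure. Therefore categorically acyclic complexes are $\otimes$-acyclic, and pure-injectives are injective for the categorically pure exact structure.

\begin{theorem}\cite[Theorem 5.4]{St}\label{thm-St}
A categorically acyclic complex whose terms are injective for the categorically pure exact structure is contractible.
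\end{theorem}

\begin{lemma}\label{lem-approx}
For every complex $E$ there is a degreewise pure exact sequence $0\to E\to J\to W\to0$, where $J$ is a complex of pure-injectives and $W$ is a direct summand of a transfinite degreewise pure extension of contractible complexes.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.6]{EGO} and Eklof's lemma, there is a set $\mathcal S\subseteq\C$ such that $I$ is pure-injective if and only if $\Ext^1_\otimes(S,I)=0$ for all $S\in\mathcal S$. Enlarge $\mathcal S$ to contain a copy of each finitely presented object. Consider the discs $S\xrightarrow{\id}S$ with $S\in\mathcal S$, in all degrees. By \cite[Lemma 2.1]{EGO2}, they cogenerate a complete cotorsion pair for the degreewise pure exact structure, whose left class consists of the summands of transfinite extensions of these discs. The degreewise pure extensions of the disc in degrees $n,n+1$ by a complex $J$ are classified by $\Ext^1_\otimes(S,J^n)$. So the right class consists of the complexes of pure-injectives.
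\end{proof}

\subsection{Compact objects}\label{subsec-compact}
An object $C$ of a triangulated category with coproducts is \emph{compact} if $\Hom(C,-)$ preserves coproducts. A set of compact objects \emph{generates} if every nonzero object receives a nonzero map from a shift of one of them. In that case the localizing subcategory that they generate is the whole category, and the thick subcategory that they generate consists of all the compact objects \cite[Theorem 2.1 and Lemma 3.2]{Ne}.

Let $R$ be a commutative ring, and write $\D(R)$ for the pure derived category of $R$-modules. Here the two purities agree. Thus
\begin{equation}\label{eq-affine}
\Hom_{\D(R)}(B,M)=\Hom_\K(B,M)\qquad\text{for finite }B.
\end{equation}
The compact objects of $\D(R)$ are those isomorphic to finite complexes. This is due to Krause \cite[Section 4]{Kr}, and is also a case of Theorem A.

\section{Fibrant and compact objects in the pure-injective model structure}

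In this section we prove Theorem A. The first lemma holds for every $\C$.

\begin{lemma}\label{lem-colim}
Let $C$ be compact in $\D(\C)$, and let $M=\varinjlim M_i$ be a direct limit in $\Ch(\C)$. Then $\varinjlim\Hom_{\D}(C,M_i)\to\Hom_{\D}(C,M)$ is bijective.
\end{lemma}

\begin{proof}
Consider the bar complex $\cdots\to P_1\to P_0\to M\to0$, where $P_p=\bigoplus_{i_0\le\dots\le i_p}M_{i_0}$. It is the direct limit over $l$ of the bar complexes of the subsystems $(M_i)_{i\le l}$, augmented to $M_l$. Each of these is contractible, because its index set has a largest element. So if $T$ is the coproduct totalization of $P_\bullet$, then $T\to M$ is a weak equivalence.

Put $h_q=\Hom_{\D}(C[q],-)$. The columns $p\le n$ form a degreewise split subcomplex $T_n$ of $T$, and $T$ is the homotopy colimit of the $T_n$. Compactness gives $h_q(T)=\varinjlim_n h_q(T_n)$. Hence the spectral sequence of this filtration converges to $h_*(T)$. Its first page is $E^1_{p,q}=\bigoplus_{i_0\le\dots\le i_p}h_q(M_{i_0})$, the bar complex of the direct system $(h_q(M_i))$. So $E^2_{0,q}=\varinjlim h_q(M_i)$ and $E^2_{p,q}=0$ for $p>0$, which gives the claim.
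\end{proof}

\subsection{Direct limits of finite $\otimes$-acyclic complexes}
For the rest of the section $\C$ is locally finitely presented. Let $\LL$ be the class of direct limits of finite $\otimes$-acyclic complexes. Its members are $\otimes$-acyclic.

\begin{lemma}\label{lem-L}
A complex $E$ is in $\LL$ if and only if, for every $f\colon B\to E$ with $B$ finite, there is a weak equivalence $s\colon B'\to B$ with $B'$ finite and $fs=0$ in $\K$. The class $\LL$ is closed under direct limits and forms a thick subcategory of $\K$.
\end{lemma}

\begin{proof}
By completing to a triangle, we see that $s$ exists if and only if $f$ factors in $\K$ through a finite $\otimes$-acyclic complex $A$. In that case $f$ factors in $\Ch(\C)$ through $A\oplus\cone(\id_B)$. So Lemma~\ref{lem-lenzing} gives the criterion and the closure under direct limits.

The criterion is stable under shifts and under retracts in $\K$. Let $E'\to E\to E''\to E'[1]$ be a triangle with $E',E''\in\LL$, and let $f\colon B\to E$ with $B$ finite. Choose $s\colon B'\to B$ killing the composite $B\to E''$. Then $fs$ lifts to some $g\colon B'\to E'$. Choose $t\colon B''\to B'$ with $gt=0$. Then $fst=0$, so $E\in\LL$.
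\end{proof}

\begin{lemma}\label{lem-two-three}
Suppose that every pure short exact sequence, viewed as a three-term complex, belongs to $\LL$. If two terms of a degreewise pure exact sequence of complexes $0\to E'\to E\to E''\to0$ belong to $\LL$, then so does the third.
\end{lemma}

\begin{proof}
Let $A$ be a $\otimes$-acyclic complex concentrated in degrees $a,\dots,b$, with $b>a+2$, and put $Z=Z^{a+2}A$. Consider the $\otimes$-acyclic complexes
\[
A'=(Z\to A^{a+2}\to\dots\to A^b),\qquad A''=(A^a\to A^{a+1}\to Z),
\]
each with $Z$ in degree $a+2$. The identity of $Z$ defines a chain map $A'\to A''$ whose cone is homotopy equivalent to $A$. By induction on the length, $\LL$ contains all bounded $\otimes$-acyclic complexes. It then contains the bounded below ones, as these are the direct limits of their canonical truncations $\tau^{\le n}$.

Now let $T$ be the total complex of $E'\to E\to E''$. It is the direct limit of the total complexes of the brutally truncated sequences $\sigma^{\ge-n}E'\to\sigma^{\ge-n}E\to\sigma^{\ge-n}E''$. These are bounded below and $\otimes$-acyclic, so $T\in\LL$. Up to shift, $T$ is the cone of $\cone(E'\to E)\to E''$. The claim follows since $\LL$ is triangulated.
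\end{proof}

\subsection{The three conditions of Theorem A}

\begin{proposition}\label{prop-13}
Condition {\rm(1)} of Theorem A implies condition {\rm(3)}.
\end{proposition}

\begin{proof}
Let $I$ be a $\otimes$-acyclic complex of pure-injectives. It is the direct limit of the fibrant subcomplexes $\sigma^{\ge-n}I$. For $F\in\fp\C$ and $m\in\Z$, Lemma~\ref{lem-colim} gives
\[
\Hom_\K(F[m],I)=\varinjlim_n\Hom_\K(F[m],\sigma^{\ge-n}I)=\varinjlim_n\Hom_{\D}(F[m],\sigma^{\ge-n}I)=\Hom_{\D}(F[m],I)=0 .
\]
So $I$ is categorically acyclic, and it is contractible by Theorem~\ref{thm-St}. If $J$ is any complex of pure-injectives, this applies to the cone of a fibrant replacement of $J$. Thus $J$ is homotopy equivalent to a fibrant complex, and so is fibrant.

Now let $0\to A\to M\to N\to0$ be pure. We must write it as a direct limit of pure sequences in $\fp\C$. By Lemma~\ref{lem-lenzing}, applied to three-term complexes, the sequences that can be so written are closed under direct limits. Our sequence is a direct limit of pullbacks along maps from finitely presented objects to $N$, so we may assume $N\in\fp\C$. Write $A=\varinjlim A_i$ with $A_i\in\fp\C$. By Lemma~\ref{lem-colim}, the class of the sequence comes from some $\Ext^1_\otimes(N,A_i)$. The pushouts of that extension along the maps $A_i\to A_l$, for $l\ge i$, are pure sequences in $\fp\C$. Their direct limit is the given sequence.
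\end{proof}

\begin{proposition}\label{prop-32}
Condition {\rm(3)} of Theorem A implies condition {\rm(2)}.
\end{proposition}

\begin{proof}
Let $E$ be $\otimes$-acyclic, and take $0\to E\to J\to W\to0$ as in Lemma~\ref{lem-approx}. By Lemmas~\ref{lem-L} and~\ref{lem-two-three}, the class $\LL$ contains the contractible complexes and is closed under degreewise pure extensions, direct limits and summands. So $W\in\LL$. Hence $J$ is $\otimes$-acyclic. It is also fibrant by hypothesis, so it is contractible and belongs to $\LL$. Lemma~\ref{lem-two-three} now gives $E\in\LL$.
\end{proof}

\begin{proposition}\label{prop-21}
Assume condition {\rm(2)} of Theorem A. Then the finitely presented objects are compact and generate $\D(\C)$, and the functor $\Db(\fp\C)\to\D(\C)$ is an equivalence onto the compact objects.
\end{proposition}

\begin{proof}
Let $B$ be finite and let $u\colon N\to B$ be a weak equivalence. Apply Lemma~\ref{lem-L} to $B\to\cone(u)$. We get a weak equivalence $B'\to B$, with $B'$ finite, which factors through $u$ in $\K$. So the calculus of fractions gives, for every complex $M$,
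\[
\Hom_{\D}(B,M)=\varinjlim_{B'\to B}\Hom_\K(B',M),
\]
where the colimit is over the weak equivalences with $B'$ finite. The right side preserves coproducts in $M$, so $B$ is compact. For finite $M$ it is the group of morphisms in $\Db(\fp\C)$, so our functor is fully faithful.

Suppose that $I$ is fibrant and $\Hom_{\D}(F[m],I)=0$ for all $F\in\fp\C$ and $m\in\Z$. Then $I$ is categorically acyclic, and so is zero in $\D$. Thus $\fp\C$ generates, and every compact object is a summand in $\D$ of a finite complex. Finally, the bounded derived category of an idempotent complete exact category is idempotent complete \cite[Theorem 2.8]{BS}. So such a summand is isomorphic to a finite complex.
\end{proof}

When every complex of pure-injectives is fibrant, Theorem~\ref{thm-EGO} identifies $\D(\C)$ with their homotopy category. This completes the proof of {\bf Theorem A}.

\begin{remark}
For general $\C$, compact generation alone does not imply the conditions of Theorem A. Take the representations of $G=\Z/2$ over $k=\mathbb F_2$, with the tensor product over $k$. All exact sequences are pure, so $\D(\C)$ is the ordinary derived category of $kG$. But $\cdots\to kG\to kG\to\cdots$, with the norm maps as differentials, is a non-contractible exact complex of injectives.
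\end{remark}

\subsection{Comparison with categorical purity}
Let $\Dcat(\C)$ be the quotient of $\K$ by the categorically acyclic complexes. By \cite[Section 4]{EGO}, the canonical functor $Q\colon\Dcat(\C)\to\D(\C)$ has a right adjoint. Theorem A sharpens this.

\begin{corollary}
Under the conditions of Theorem A, the functor $Q$ is the Verdier quotient by the localizing subcategory generated by the finite $\otimes$-acyclic complexes. Its right adjoint is fully faithful and has a further right adjoint.
\end{corollary}

\begin{proof}
For finite $B$ we have $\Hom_{\Dcat}(B,-)=\Hom_\K(B,-)$, so the finite complexes are compact generators of $\Dcat(\C)$. The functor $Q$ is the quotient by the $\otimes$-acyclic complexes. If such a complex receives no nonzero map from a finite $\otimes$-acyclic complex, then by (2) it receives none from any finite complex, and so it is zero. This proves the first claim. The right adjoint of a Verdier quotient is fully faithful. Since $Q$ sends compact generators to compact objects, its right adjoint preserves coproducts, and so has a right adjoint \cite[Theorems 5.1 and 4.1]{Ne}.
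\end{proof}

\section{The pure derived category of a taut scheme}

In this section we prove Theorem B. Let $X$ be a quasi-separated scheme. All sheaves are quasi-coherent, and purity can be tested on stalks \cite[Proposition 2.10]{EGO}. A sheaf \emph{of finite presentation} is one that is locally the cokernel of a map between free sheaves of finite rank. Its support is closed, but it need not be a finitely presented object of $\Qco(X)$.

Sections over a quasi-compact open subset $V$, and the direct image along $V\to X$, preserve direct limits \cite[Lemma B.6]{TT}. If $F$ is of finite presentation, then $\sHom(F,-)$ preserves quasi-coherence and direct limits.

\subsection{Pure Ext groups and \v{C}ech cohomology}
The first assertion of the next lemma is due to Hosseini \cite[Lemma 2.5]{Ho}. He also observed that \v{C}ech complexes with non-affine intersections behave well with respect to purity \cite[Lemma 2.6]{Ho}, and we use this idea below.

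\begin{lemma}\label{lem-affine}
Let $j\colon U\to X$ be the inclusion of an affine open subset. Then $j_*$ preserves pure exact sequences and pure-injectives. There is an induced adjunction $j^*\colon\D(X)\rightleftarrows\D(U)\colon j_*$, and $j^*$ preserves compact objects.
\end{lemma}

\begin{proof}
A pure sequence on $U$ is a direct limit of split sequences, and $j_*$ preserves direct limits. So $j_*$ preserves pure sequences. Its left adjoint $j^*$ does too. Hence $j_*$ preserves pure-injectives, and the adjunction passes to the Verdier quotients. As $j_*$ preserves coproducts, $j^*$ preserves compact objects.
\end{proof}

Let $\mathscr U=(U_1,\dots,U_r)$ be a family of affine open subsets, not necessarily covering $X$. For nonempty $S\subseteq\{1,\dots,r\}$, let $j_S$ be the inclusion of $U_S=\bigcap_{i\in S}U_i$. Write $\check C(\mathscr U,N)$ for the alternating \v{C}ech complex of a sheaf $N$, with terms $\bigoplus_{|S|=p+1}N(U_S)$. If $N$ is a complex, we take the total complex.

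\begin{proposition}\label{prop-cech}
Let $F$ be a sheaf of finite presentation with $\Supp F\subseteq U_1\cup\dots\cup U_r$. For every complex $M$ there are natural isomorphisms
\[
\Hom_{\D(X)}(F,M[n])\cong H^n\check C(\mathscr U,\sHom(F,M)).
\]
In particular, $F$ is compact in $\D(X)$, and $\Ext^n_\otimes(F,-)=0$ for $n\ge r$.
\end{proposition}

\begin{proof}
Put $G(M)=\check C(\mathscr U,\sHom(F,M))$. For $i\in S$, the additive functor $N\mapsto\Hom(F|_{U_S},N|_{U_S})$ on $\Qco(U_i)$ preserves direct limits. Since $U_i$ is affine, it takes pure exact sequences to exact sequences. There are finitely many $S$, so $G$ takes $\otimes$-acyclic complexes to exact complexes, and weak equivalences to quasi-isomorphisms.

We claim that the augmented complex
\begin{equation}\label{eq-aug}
0\to\Gamma(X,N)\to\check C^0(\mathscr U,N)\to\dots\to\check C^{r-1}(\mathscr U,N)\to0
\end{equation}
is exact for $N=\sHom(F,I)$ with $I$ pure-injective. The sheaf $N$ is pure-injective, because $\Hom(-,N)=\Hom(-\otimes F,I)$ and $-\otimes F$ preserves pure sequences. Consider the map
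\[
N\longrightarrow\bigoplus_{i=1}^r j_{i*}(N|_{U_i}).
\]
It is a split monomorphism over each $U_i$, and the stalks of $N$ vanish outside $\bigcup U_i$. So it is a pure monomorphism, and therefore it splits. Thus it suffices to see that \eqref{eq-aug} is exact for sheaves $j_{i*}N'$. For these it is the augmented \v{C}ech complex of $N'$ for the cover $(U_l\cap U_i)_l$ of $U_i$. That cover has $U_i$ as a member, so the complex is contractible. This proves the claim.

It follows that $\Hom(F,I)\to G(I)$ is a quasi-isomorphism for every complex $I$ of pure-injectives, since the \v{C}ech direction is bounded. For a fibrant replacement $M\to I$ we get
\[
\Hom_{\D(X)}(F,M[n])=H^n\Hom(F,I)\cong H^nG(I)\cong H^nG(M).
\]
Finally, $G$ preserves coproducts, so $F$ is compact.
\end{proof}

\begin{remark}
\v{C}ech cohomology cannot be replaced here by sheaf cohomology. The affine plane with doubled origin is covered by two affine opens, so $\Ext^2_\otimes(\OO_X,\OO_X)=0$. But $H^2(X,\OO_X)\cong H^1(\mathbb A^2\setminus\{0\},\OO)\ne0$.
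\end{remark}

\subsection{The support of a compact object}
Taking stalks gives functors $\D(X)\to\D(\OO_{X,x})$.

\begin{definition}
For $C\in\D(X)$, let $\supp C$ be the set of points $x$ such that $C_x\neq0$ in $\D(\OO_{X,x})$.
\end{definition}

For a quasi-compact open subset $Y\subseteq X$, let $\mathscr I_Y$ be the ideal sheaf of the reduced closed subscheme $X\setminus Y$. These ideals form a directed family with union $\OO_X$. If $x\notin Y$, then $(\mathscr I_Y)_x$ lies in the maximal ideal of $\OO_{X,x}$.

\begin{proposition}\label{prop-support}
\leavevmode
\begin{enumerate}
\item A sheaf is a finitely presented object of $\Qco(X)$ if and only if it is of finite presentation and has quasi-compact support.
\item If $C$ is compact in $\D(X)$, then $\supp C$ is closed and quasi-compact.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $F$ be of finite presentation with support in a quasi-compact open subset $Y$. Then $\Hom(F,-)=\Gamma(Y,\sHom(F,-))$ preserves direct limits. Conversely, let $F$ be a finitely presented object. Its restriction to an affine open is a finitely presented module, because the direct image preserves direct limits. Moreover, $F$ is the directed union of the subsheaves $\mathscr I_YF$, so $F=\mathscr I_YF$ for some $Y$. By Nakayama's lemma, $\Supp F$ is a closed subset of $Y$.

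(2) Let $U=\Spec R$ be an affine open. By Lemma~\ref{lem-affine} and Section~\ref{subsec-compact}, $C|_U$ is isomorphic in $\D(R)$ to a finite complex $B$. By \eqref{eq-affine}, a prime $\mathfrak p$ lies outside $\supp C$ if and only if $\id_B$ vanishes in $\Hom_\K(B_{\mathfrak p},B_{\mathfrak p})=\Hom_\K(B,B)_{\mathfrak p}$. This is an open condition, so $\supp C$ is closed.

We have $C=\varinjlim_Y\mathscr I_Y\otimes C$ in the category of complexes. By Lemma~\ref{lem-colim}, the map $\mathscr I_Y\otimes C\to C$ has a section in $\D(X)$ for some $Y$. It remains to show that $\supp C\subseteq Y$.

Let $x\notin Y$, and put $A=\OO_{X,x}$ and $\mathfrak a=(\mathscr I_Y)_x$. Choose a finite complex $B$ of $A$-modules isomorphic to $C_x$ in $\D(A)$. The functor $\mathfrak a\otimes-$ and its natural transformation to the identity descend to $\D(A)$. So $\mathfrak a\otimes B\to B$ has a section in $\D(A)$. By \eqref{eq-affine}, $\id_B$ is homotopic to a chain map $f$ with image in $\mathfrak aB$. Nakayama's lemma shows that $\id_B-f$ is surjective in each degree. A surjective endomorphism of a finitely generated $A$-module is bijective. Thus $B$ has a null homotopic automorphism, and so it is contractible. Hence $x\notin\supp C$.
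\end{proof}

\begin{corollary}\label{cor-necessary}
If $\Qco(X)$ is locally finitely presented, or if $\D(X)$ is compactly generated, then $X$ is taut.
\end{corollary}

\begin{proof}
It is enough to put each affine open $j\colon U\to X$ inside a closed quasi-compact subset.

Suppose $\OO_X=\varinjlim F_i$, with each $F_i$ a finitely presented object. Then $1\in\OO_X(U)$ comes from some $F_i(U)$, so $U\subseteq\Supp F_i$. Now apply Proposition~\ref{prop-support}(1).

Suppose instead that $\mathcal G$ is a set of compact generators of $\D(X)$. The objects $j^*C$, for $C\in\mathcal G$, are compact. They generate $\D(U)$, by adjunction and because $j^*j_*\cong\id$. So the compact object $\OO_U$ lies in the thick subcategory generated by finitely many of them, say $j^*C_1,\dots,j^*C_m$. Taking stalks gives $U\subseteq\bigcup_l\supp C_l$. Now apply Proposition~\ref{prop-support}(2).
\end{proof}

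\subsection{Generators on a taut scheme}
We use the following extension property \cite[Tag 01PI]{Stacks}. Let $Y$ be quasi-compact and quasi-separated, $V\subseteq Y$ a quasi-compact open subset, and $M\in\Qco(Y)$. Then every map $F'\to M|_V$ with $F'$ of finite presentation is the restriction of a map $F\to M$ with $F$ of finite presentation.

\begin{lemma}\label{lem-taut}
Let $X$ be taut, $U\subseteq X$ a quasi-compact open subset, $M\in\Qco(X)$ and $s\in M(U)$. There is a sheaf $F$ of finite presentation with quasi-compact support, and a map $F\to M$ which restricts on $U$ to $s\colon\OO_U\to M|_U$.
\end{lemma}

\begin{proof}
Choose a quasi-compact open subset $Y\supseteq\overline U$. The set $\overline Y\setminus Y$ is quasi-compact and disjoint from $\overline U$, so it lies in a quasi-compact open subset $W$ disjoint from $U$. Then $Z=Y\setminus W=\overline Y\setminus W$ is quasi-compact and closed in $X$.

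On the disjoint union $V=U\sqcup(W\cap Y)$, let $F'$ be $\OO_U$ on $U$ and zero on $W\cap Y$. Extend the map $F'\to M|_V$ given by $s$ to a map $F\to M|_Y$ with $F$ of finite presentation. As $F$ vanishes on $Y\setminus Z$, we can glue it, together with the map, to the zero sheaf on $X\setminus Z$.
\end{proof}

Suppose that $X$ is taut. By Lemma~\ref{lem-taut} and Proposition~\ref{prop-support}(1), the finitely presented objects generate $\Qco(X)$, so this category is locally finitely presented. By Proposition~\ref{prop-cech} they are compact in $\D(X)$, which is condition (1) of Theorem A. Together with Corollary~\ref{cor-necessary}, this proves {\bf Theorem B}.

We add the pure analogue of the description of compact objects as perfect complexes \cite{Ne,BvB}.

\begin{proposition}\label{prop-local}
Let $X$ be taut. An object $C\in\D(X)$ is compact if and only if $\supp C$ is quasi-compact and, for every affine open $U$, the restriction $C|_U$ is isomorphic in $\D(U)$ to a finite complex.
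\end{proposition}

\begin{proof}
Necessity follows from Lemma~\ref{lem-affine} and Proposition~\ref{prop-support}. For the converse, Lemma~\ref{lem-taut} gives a finitely presented object $P$ and a map $P\to\OO_X$ which is invertible on a neighbourhood of $\supp C$. Looking at stalks, we see that $P\otimes C\to C$ is a weak equivalence. The functor $P\otimes-$ on $\D(X)$ is exact and preserves coproducts. So $C$ lies in the localizing subcategory generated by the sheaves $P\otimes F$, with $F$ a finitely presented object.

Choose $\mathscr U=(U_1,\dots,U_r)$ covering $\Supp P$. For a complex $M$, let $\mathscr C(M)$ be the total complex of the sheaf \v{C}ech complex with terms $\bigoplus_{|S|=p+1}j_{S*}(M|_{U_S})$. The cone $N$ of $M\to\mathscr C(M)$ is contractible on each $U_i$. By Proposition~\ref{prop-cech}, $\Hom_{\D}(P\otimes F,N[n])=0$ for all $F$ and $n$. Therefore $\Hom_{\D}(C,M)\cong\Hom_{\D}(C,\mathscr C(M))$.

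The complex $\mathscr C(M)$ has a natural finite degreewise split filtration whose quotients are shifts of the complexes $j_{S*}(M|_{U_S})$. For $i\in S$, such a complex equals $j_{i*}M_S$, where $M_S$ is the direct image of $M|_{U_S}$ on $U_i$. The functor
\[
M\longmapsto\Hom_{\D(X)}(C,j_{i*}M_S)=\Hom_{\D(U_i)}(C|_{U_i},M_S)
\]
preserves coproducts of complexes. By the five lemma, so does $\Hom_{\D}(C,\mathscr C(-))$.
\end{proof}

\section{Complexes of pure-injectives on non-taut schemes}

\subsection{The punctured infinite-dimensional affine space}
We now prove Theorem C. Let $R=k[x_1,x_2,\dots]$ and $U_l=D(x_l)$, so that $X=\bigcup_lU_l$. For an $R$-module $N$, let $\widetilde N$ be the associated sheaf restricted to $X$, and let $N^+=\Hom_\Z(N,\mathbb Q/\Z)$. Character modules are pure-injective, and $N\to N^{++}$ is a pure monomorphism.

The ring $R$ is coherent, so products of flat modules are flat. Also, $N^{++}$ is flat whenever $N$ is flat. Indeed, $N^+$ is then injective, and a finitely presented module $P$ has a resolution by finitely generated free modules, which gives $\Tor_1^R(N^{++},P)\cong\Ext^1_R(P,N^+)^+=0$.

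Put $Y=U_1\cup U_2$. The first step is that flat modules are determined by their restrictions to $Y$. Sections of flat sheaves over non-affine opens are used in a similar way by Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}.

\begin{lemma}\label{lem-flat}
For $M\in\Qco(X)$ and a flat $R$-module $N$, there is a natural isomorphism
\[
\Hom_X(M,\widetilde N)\cong\Hom_R(\Gamma(Y,M),N).
\]
Hence $\Gamma(X,\widetilde N)=N$, and $N\mapsto\widetilde N$ takes products of flat modules to products in $\Qco(X)$.
\end{lemma}

\begin{proof}
Tensoring the exact sequence $0\to R\to R_{x_1}\oplus R_{x_2}\to R_{x_1x_2}$ with $N$ gives $\Gamma(Y,\widetilde N)=N$. Let $i\colon Y\to\Spec R$ be the inclusion. The functor $i_*$ is fully faithful and preserves quasi-coherence. So $i_*(\widetilde N|_Y)$ is the sheaf on $\Spec R$ associated with $N$. In particular, $\widetilde N$ is the direct image on $X$ of $\widetilde N|_Y$. Therefore
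\[
\Hom_X(M,\widetilde N)=\Hom_Y(M|_Y,\widetilde N|_Y)=\Hom\bigl(i_*(M|_Y),i_*(\widetilde N|_Y)\bigr)=\Hom_R(\Gamma(Y,M),N).
\]
Taking $M=\OO_X$ gives $\Gamma(X,\widetilde N)=N$. The last assertion holds because the right side preserves products in $N$.
\end{proof}

\begin{proposition}\label{prop-pinj}
If $N$ is a flat pure-injective $R$-module, then $\widetilde N$ is pure-injective in $\Qco(X)$.
\end{proposition}

\begin{proof}
Put $N_l=(N_{x_l})^{++}$. This module is flat over $R$ and pure-injective over $R_{x_l}$. The sheaf $\widetilde{N_l}$ is the direct image of its restriction to $U_l$, so it is pure-injective by Lemma~\ref{lem-affine}. By Lemma~\ref{lem-flat}, the sheaf associated with $\prod_lN_l$ is the product of the $\widetilde{N_l}$ in $\Qco(X)$. So it is pure-injective too.

We claim that $N\to\prod_lN_l$ is a pure monomorphism of $R$-modules. A finitely presented module $P$ is extended from some subring $k[x_1,\dots,x_n]$. For $l>n$, multiplication by $x_l$ is injective on $P$. It is then injective on $P\otimes N$, as $N$ is flat. So both maps in
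\[
P\otimes N\longrightarrow P\otimes N_{x_l}\longrightarrow P\otimes N_l
\]
are injective. Their composite factors through $P\otimes\prod_lN_l$, which proves the claim. Since $N$ is pure-injective, it is a direct summand of $\prod_lN_l$, and the result follows.
\end{proof}

Let $K$ be the Koszul complex on all the variables. Thus $K^{-p}=\bigwedge^p(\bigoplus_lRe_l)$ and $d(e_l)=x_l$. Put
\[
I=\widetilde{K^{++}}.
\]
The terms of $I$ are flat, and they are pure-injective by Proposition~\ref{prop-pinj}. Exterior multiplication by $e_l$ is a null homotopy for multiplication by $x_l$ on $K$, and it induces one on $K^{++}$. Since $x_l$ is invertible on $U_l$, the complex $I|_{U_l}$ is contractible. So $I$ is locally contractible, and in particular $\otimes$-acyclic.

On the other hand, Lemma~\ref{lem-flat} gives $\Gamma(X,I)=K^{++}$, and $H^0(K^{++})=k^{++}\neq0$. So $I$ is not contractible. Its identity is a map from a $\otimes$-acyclic complex which is not null homotopic, so $I$ is not fibrant. This proves {\bf Theorem C}.

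Recall that a sheaf $N$ is \emph{cotorsion} if $\Ext^1(G,N)=0$ for all flat sheaves $G$.

\begin{corollary}
The complex $I$ is an exact complex of flat cotorsion sheaves with flat cycles, and not all of its cycles are cotorsion. It is not fibrant in the model structure on complexes of flat sheaves of \cite[Theorem C]{EGO}.
\end{corollary}

\begin{proof}
A short exact sequence ending in a flat sheaf is pure, so pure-injectives are cotorsion. The cycles of $I$ are locally summands of its terms, so they are flat. If they were all cotorsion, every sequence $0\to Z^nI\to I^n\to Z^{n+1}I\to0$ would split, and $I$ would be contractible. A fibrant object of the flat model structure receives only null homotopic maps from exact complexes with flat cycles, and $\id_I$ is not null homotopic.
\end{proof}

\subsection{A non-taut scheme where all complexes of pure-injectives are fibrant}
We finish by showing that the description of the fibrant objects cannot be added to the equivalent conditions of Theorem B. Let $X$ be obtained by gluing infinitely many copies $U_i=\{\eta,p_i\}$ of the spectrum of a discrete valuation ring along the generic point $\eta$. It is semi-separated, irreducible and not quasi-compact, so it is not taut.

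\begin{proposition}\label{prop-star}
On this scheme every complex of pure-injectives is fibrant.
\end{proposition}

\begin{proof}
Fix a complex $J$ of pure-injectives and a $\otimes$-acyclic complex $E$. Let $\mathcal W$ be the class of complexes $M$ with $\Hom_\K(M,J[n])=0$ for all $n$. It is a localizing subcategory of $\K$. Since the terms of $J$ are pure-injective, $\mathcal W$ contains the total complex of every degreewise pure short exact sequence of complexes. We must show that $E\in\mathcal W$.

For an open subset $j\colon V\to X$, write $E_V=j_*j^*E$. If $V$ is affine, then $j$ is an affine morphism, so $j_*$ preserves colimits and has a right adjoint $j^!$. This adjoint preserves pure-injectives, because $j_*$ preserves pure sequences. By the affine case, $\Hom_\K(E_V,J[n])=\Hom_\K(j^*E,j^!J[n])=0$. Thus $E_{U_i}$ and $E_{\{\eta\}}$ belong to $\mathcal W$.

Put $V_i=X\setminus\{p_i\}$. The restriction and summation maps give, with the usual signs, sequences
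\begin{gather*}
0\to E\to E_{U_i}\oplus E_{V_i}\to E_{\{\eta\}}\to0,\\
0\to\bigoplus_iE\to E\oplus\bigoplus_iE_{V_i}\to E_{\{\eta\}}\to0 .
\end{gather*}
The first is split exact on $U_i$ and on $V_i$. The second is split exact on each $U_l$: there $E\to E_{V_i}$ is invertible for $i\ne l$, and $E_{V_l}\to E_{\{\eta\}}$ is invertible. So both are degreewise pure. The first shows that $\cone(E\to E_{V_i})\in\mathcal W$. The second shows that the map
\[
\bigoplus_i\cone(E\to E_{V_i})\longrightarrow\cone(E\to E_{\{\eta\}})
\]
has its cone in $\mathcal W$. Hence $\cone(E\to E_{\{\eta\}})\in\mathcal W$, and so $E\in\mathcal W$.
\end{proof}

\end{document}
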